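\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\M}{{\mathcal M}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\e}{{\rm e}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bx}{{\mathbf x}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Exact growth of strongly Kreiss bounded operators]
{The exact growth rate of powers of strongly Kreiss bounded operators on $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an operator $T$ on $L^p$, $1<p<\infty$, with strong Kreiss constant $K$
satisfies $\|T^N\|=O\big(N^{|1/2-1/p|}(\log N)^{2\log_2K}\big)$, and that this rate is
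attained for every $p$ and every $K\ge1$. This determines the optimal logarithmic
exponent in a theorem of Arnold and Cuny and confirms their conjecture that the
logarithm is needed. The upper bound rests on Gaussian windows and on Beckner's sharp
Hausdorff--Young inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Banach space. A bounded operator $T$ on $X$ is \emph{strongly
Kreiss bounded} if its spectrum lies in the closed unit disk and, for some $K\ge 1$,
\begin{equation}\label{iter}
\|(\lambda-T)^{-k}\|\le \frac{K}{(|\lambda|-1)^k}\,,\qquad |\lambda|>1,\ k\ge1 .
\end{equation}
The least such $K$ is written $C_{SK}(T)$. Our aim is to find how fast $\|T^N\|$ can
grow, for a given value of $C_{SK}(T)$, when $X=L^p(\M)$ for a $\sigma$-finite measure
space $\M$. Throughout, $1<p<\infty$, $q=p/(p-1)$ and $\tau_p:=|1/2-1/p|$.

\medskip

We first recall what is known. By a result of Nevanlinna \cite{Nev}, \eqref{iter} is
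equivalent, with the same constant, to
\begin{equation}\label{SK}
\|\e^{zT}\|\le K\e^{|z|},\qquad z\in\C ,
\end{equation}
and we only use this form. Lubich and Nevanlinna \cite{LN} obtained the bound
\begin{equation}\label{LN}
\|T^n\|\le K\sqrt{2\pi(n+1)},\qquad n\ge0,
\end{equation}
whose order cannot be improved in general Banach spaces. On Hilbert spaces, Cohen, Cuny,
Eisner and Lin \cite{CCEL} proved that $\|T^N\|=O((\log N)^\kappa)$ for some $\kappa$,
and showed with weighted shifts that arbitrarily large $\kappa$ occur.

\medskip

On $L^p(\M)$, Arnold and Cuny \cite[Theorem 1.1]{AC} proved that
\begin{equation}\label{AC}
\|T^N\|\le CN^{\tau_p}\log^\kappa(N+1),
\end{equation}
with $C$ and $\kappa$ depending on $p$ and $K$, and gave an example with
$\|T^N\|\asymp N^{\tau_p}$. Their $\kappa$ involves norms of Fourier multipliers which
blow up as $p\to1$ or $p\to\infty$. They conjectured that a logarithmic factor is
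needed for every $p$, and asked for the optimal $\kappa$, a question they left open for
$p=2$ as well. Deng, Lorist and Veraar \cite{DLV} recovered \eqref{AC} within a theory
for UMD spaces, and Arnold \cite{A} recently removed the factor $N^{\tau_p}$ for positive
operators. These works do not identify the exponent of the logarithm either. Our main
result is the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every $1<p<\infty$, every operator $T$
on $L^p(\M)$ with $C_{SK}(T)\le K$, and every $N\ge1$,
\begin{equation}\label{upper}
\|T^N\|\le CK^2\,N^{\tau_p}\big(\log_2(N+1)\big)^{2\log_2K}.
\end{equation}
\end{theorem}

This rate is exact in the whole range of both parameters.

\begin{theorem}\label{sharp}
Let $1<p<\infty$ and $K\ge1$. There are an operator $T$ on $\ell^p$ with $C_{SK}(T)=K$
and a constant $c=c(p,K)>0$ such that, for every $N\ge1$,
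\begin{equation}\label{lower}
\|T^N\|\ge c\,N^{\tau_p}\big(\log_2(N+1)\big)^{2\log_2K}.
\end{equation}
\end{theorem}

\noindent{\bf Remarks.} The conjecture of \cite{AC} is thus true, and the optimal
exponent in \eqref{AC} is $\kappa=2\log_2K$, independently of $p$. We do not determine
the best multiplicative constant in \eqref{upper}. The case $K=1$ says that the powers of
an operator of numerical radius at most one on $L^p$ are $O(N^{\tau_p})$, and that this is
sharp. Theorem \ref{sharp} also holds on $L^p(0,1)$, which is isometric to
$L^p((0,1),\ell^p)$.

\medskip

As in \cite{CCEL,AC,DLV}, the upper bound comes from passing repeatedly from a scale $L$
to the scale $L^2$, both for $T$ and for $T^*$. There are about $\log_2\log_2N$ steps, so
any fixed loss per step changes $\kappa$. We replace sums over intervals by sums with
Gaussian weights. Since Gaussians are extremal in the Hausdorff--Young inequality, each
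step then costs exactly $K$, up to summable errors.

The argument uses neither the Riesz projection nor Littlewood--Paley inequalities, and it
applies to every space with non-trivial Fourier type (Theorem \ref{fourier}). By a theorem
of Bourgain \cite{Bou}, every space with non-trivial type has non-trivial Fourier type. On
such a space we therefore get $\|T^N\|=O(N^\alpha)$ for some $\alpha<1/2$ depending only on
the space. This was proved for UMD spaces in \cite[Corollary 3.2]{DLV}.

\medskip

The paper is arranged as follows. Section 2 contains two lemmas on Gaussian windows.
Theorem \ref{main} is proved in Section 3 and Theorem \ref{sharp} in Section 4. In Section 5
we find the exact growth rate for positive operators. Two lemmas of Section 4 are proved in
the appendix.

\section{Auxiliary results}

In Sections 2 and 3, $C$ denotes absolute constants. The torus $\T=[-\pi,\pi)$ carries its
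normalized Haar measure, and $e_n(\theta):=\e^{in\theta}$. We put
\[
g_L(v):=\e^{-v^2/(2L^2)}\quad(v\in\R),\qquad \pi_t(k):=\e^{-t}\frac{t^k}{k!}\quad(k\ge0),
\]
and $\pi_t(k):=0$ for $k<0$. Let $\hat f(\eta):=\int_\R f(\xi)\e^{i\xi\eta}d\xi$. For
$1<r\le2$ and $r^*:=r/(r-1)$, the ratio $B_r:=\|\hat g_L\|_{r^*}/\|g_L\|_r$ does not depend
on $L$. Beckner's theorem \cite{Be} states that
\[
\|\hat f\|_{L^{r^*}(\R)}\le B_r\|f\|_{L^r(\R)},\qquad f\in L^r(\R).
\]
For a Banach space $X$, let $\varphi_r(X)$ be the least $\varphi\in[1,\infty]$ such that
\[
\|\hat f\|_{L^{r^*}(\R,X)}\le \varphi B_r\|f\|_{L^r(\R,X)},\qquad f\in L^1(\R,X)\cap L^r(\R,X).
\]
One says that $X$ has \emph{Fourier type} $r$ if $\varphi_r(X)<\infty$. The identity
$\int\langle \hat h,f\rangle=\int\langle h,\hat f\rangle$ gives
$\varphi_r(X^*)\le\varphi_r(X)$. Moreover,
\begin{equation}\label{phiLp}
\varphi_r(L^p(\M))=1\qquad\text{for } r=\min(p,q).
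\end{equation}
Indeed, $r\le p\le r^*$, so Beckner's theorem and two uses of Minkowski's inequality yield
\[
\|\hat f\|_{L^{r^*}(\R,L^p)}\le\|\hat f\|_{L^p(\M,L^{r^*})}
\le B_r\|f\|_{L^p(\M,L^r)}\le B_r\|f\|_{L^r(\R,L^p)} .
\]

The first lemma replaces the Littlewood--Paley inequalities of \cite{AC}. The idea of
applying the sharp Hausdorff--Young inequality to a windowed Fourier transform goes back to
Lieb \cite{Lieb}.

\begin{lemma}\label{window}
Let $\varphi:=\varphi_r(X)<\infty$. For $\bx=(x_n)\in\ell^1(\Z,X)$ set
\begin{equation}\label{nu}
\nu(\bx):=\Big\|\sum_{n}e_nx_n\Big\|_{L^{r^*}(\T,X)} .
\end{equation}
Then
\begin{gather}
\nu(\bx)^r\le\frac{\varphi^r}{\|g_w\|_r^r}\int_\R\nu\big((g_w(n-\xi)x_n)_n\big)^r\,d\xi,
\qquad w>0,\label{N1}\\
\nu(\bx)\le\varphi\|\bx\|_{\ell^r(\Z,X)}.\label{N2}
\end{gather}
\end{lemma}

\begin{proof}
Let $f_\theta(\xi):=\sum_ng_w(n-\xi)\e^{in\theta}x_n$. Then
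$\hat f_\theta(\eta)=\hat g_w(\eta)\sum_n\e^{in(\theta+\eta)}x_n$, so that
\[
B_r\|g_w\|_r\,\nu(\bx)=\big\|\,\|\hat f_\theta\|_{L^{r^*}(\R,X)}\big\|_{L^{r^*}(\T)}
\le\varphi B_r\big\|\,\|f_\theta\|_{L^r(\R,X)}\big\|_{L^{r^*}(\T)} .
\]
As $r\le r^*$, Minkowski's inequality gives \eqref{N1}. The right-hand side of \eqref{N1}
is at most $\varphi^r\|g_w\|_r^{-r}\int(\sum_ng_w(n-\xi)\|x_n\|)^rd\xi$. For finitely
supported $\bx$ this tends to $\varphi^r\sum\|x_n\|^r$ as $w\to0$, and \eqref{N2} follows by
density.
\end{proof}

The second lemma says that Poisson averages almost preserve Gaussian windows.

\begin{lemma}\label{poisson}
Let $\sigma\ge1$, $0\le t\le\sigma^2$ and $L:=\sqrt{\sigma^2+t}$. For every $v\in\R$,
\[
\Big|\sum_{k\ge0}\pi_t(k)g_\sigma(v+t-k)-\frac\sigma L\,g_L(v)\Big|
\le \frac{Ct}{L^3}\Big(1+\frac{|v|}L\Big)^{-2}.
\]
\end{lemma}

\begin{proof}
We use Lindeberg's interpolation. Let $(P_u)$ be a standard Poisson process and $(Z_u)$ an
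independent Brownian motion. For $0\le u\le t$ put $Y_u:=P_u-u+Z_{t-u}$ and
$F(u):=\EE\, g_\sigma(v-Y_u)$. We have to estimate $F(t)-F(0)$. With $W:=v-Y_u$,
\[
F'(u)=\EE\big[g_\sigma(W-1)-g_\sigma(W)+g_\sigma'(W)-\tfrac12g_\sigma''(W)\big].
\]
Since $|g_\sigma'''(y)|\le C\sigma^{-3}(1+|y|/\sigma)^{-2}$ and $\sigma\ge1$, Taylor's formula
gives
\[
|F'(u)|\le \frac C{\sigma^3}\,\EE\Big(1+\frac{|W|}\sigma\Big)^{-2}
\le \frac C{\sigma^3}\Big(1+\frac{|v|}\sigma\Big)^{-2}\EE\Big(1+\frac{|Y_u|}\sigma\Big)^2 .
\]
We conclude with $\EE Y_u^2=t\le\sigma^2$ and $\sigma\le L\le\sqrt2\sigma$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We work in a setting that will serve again in Section 5. Let $T$ be an operator on $X$ with
$C_{SK}(T)\le K$. Let $1<r<\infty$ and $\varphi\ge1$, and let $\nu$ be any norm on
$\ell^1(\Z,X)$ satisfying \eqref{N1}, \eqref{N2} and
\begin{equation}\label{N3}
\nu\Big(\Big(\sum_{k\ge0}\pi_t(k)T^kx_{n-k}\Big)_n\Big)\le K\nu(\bx),\qquad t\ge0 .
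\end{equation}
The norm \eqref{nu} satisfies \eqref{N3} by \eqref{SK}, because the sequence on the left has
Fourier series $\e^{-t}\e^{te_1T}\sum_ne_nx_n$.

Put $D:=\varphi K$ and fix a unit vector $x\in X$. For $h:\Z\to\C$ with
$\sum_{n\ge0}|h(n)|\sqrt{n+1}<\infty$, let $[h]$ be the $\nu$-norm of the sequence equal to
$h(n)T^nx$ for $n\ge0$ and to $0$ for $n<0$. The quantity to be estimated is
\[
H(b,L):=L^{-1/r}\,[g_L(\cdot-b)],\qquad b\in\R,\ L>0 .
\]
By \eqref{N2} and \eqref{LN},
\begin{equation}\label{crude0}
[h]\le CD\Big(\sum_{n\ge0}|h(n)|^r(n+1)^{r/2}\Big)^{1/r}.
\end{equation}
Let $L\ge1$ and $b_+:=\max(b,0)$. We have $n+1\le(b_++L)(1+|n-b|/L)$ and
$\sum_n(1+|n-b|/L)^{-3/2}\le CL$. Hence
\begin{equation}\label{crude1}
[h]\le CDL^{1/r}\sqrt{b_++L}\qquad\text{if } |h(n)|\le(1+|n-b|/L)^{-2}\text{ for all }n,
\end{equation}
and in particular
\begin{equation}\label{crude2}
H(b,L)\le CD\sqrt{b_++L}.
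\end{equation}

Two lemmas drive the proof. The first narrows the window at the price of a factor $\varphi$.
The second moves it towards the origin at the price of a factor close to $K$.

\begin{lemma}\label{split}
Let $0<l<L$ and $a\in\R$, and let $Z$ be a centered Gaussian variable of variance
$(L^2-l^2)/r$. Then
\[
H(a,L)\le\varphi\big(\EE\, H(a+Z,l)^r\big)^{1/r}.
\]
\end{lemma}

\begin{proof}
Define $w,W>0$ by $w^{-2}=l^{-2}-L^{-2}$ and $W^2=L^2+w^2$. Completing the square,
\[
g_w(n-\xi)\,g_L(n-a)=g_W(\xi-a)\,g_l\big(n-a-(\xi-a)l^2/w^2\big).
\]
Since $\|g_W\|_r^r/\|g_w\|_r^r=W/w=L/l$, inequality \eqref{N1} becomes
\[
L\,H(a,L)^r\le\varphi^r\,\frac Ll\int_\R l\,H(a+vl^2/w^2,l)^r\,
\frac{g_W(v)^r}{\|g_W\|_r^r}\,dv .
\]
The last density is Gaussian with variance $W^2/r$, and $W^2l^4/w^4=L^2-l^2$.
\end{proof}

\begin{lemma}\label{move}
Let $L\ge2$, $0<\delta\le1/2$ and $0\le a\le b\le\delta L^2$. With
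$\sigma:=\sqrt{L^2-(b-a)}$,
\[
H(b,L)\le(1+\delta)K\,H(a,\sigma)+CD\big(\delta+L^2g_L(a)\big).
\]
\end{lemma}

\begin{proof}
Let $t:=b-a$, so that $t\le L^2/2\le\sigma^2$. Write $g_\sigma(\cdot-a)=h_++h_-$ on $\Z$,
with $h_+$ supported in $\{n\ge0\}$ and $h_-$ in $\{n<0\}$. By Lemma \ref{poisson},
\[
\frac\sigma L\,g_L(\cdot-b)=\pi_t*h_++\pi_t*h_-+d,\qquad
|d(n)|\le \frac{C\delta}L\Big(1+\frac{|n-b|}L\Big)^{-2}.
\]
By \eqref{N3}, $[\pi_t*h_+]\le K[h_+]\le KL^{1/r}H(a,\sigma)$. By \eqref{crude1},
$[d]\le CD\delta L^{1/r}$. Finally, \eqref{crude0} and the inequality
$g_\sigma(a+m)\le g_L(a)g_L(m)$, $m\ge0$, give
\[
[\pi_t*h_-]\le CD\sum_{m\ge1}g_\sigma(a+m)\sum_{k\ge0}\pi_t(k)\sqrt{k+1}\le CDL^2g_L(a).
\]
It remains to note that $L/\sigma\le(1-\delta)^{-1/2}\le1+\delta$.
\end{proof}

We now iterate the two lemmas.

\begin{proposition}\label{iterate}
For $L\ge64$ and $b\le L^2/2$ we have $H(b,L)\le CD\,(\log_2L^2)^{\log_2D}$.
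\end{proposition}

\begin{proof}
For $k\ge0$ set
\[
l_k:=2^{2^k+2k+4},\qquad b_k:=2^{-k}l_k^2=2^{k+2}l_{k+1},\qquad
H_k:=\sup_{b\le b_k}H(b,l_k).
\]
By \eqref{crude2}, each $H_k$ is finite and $H_0\le CD$. We first show that
\begin{equation}\label{step1}
H(a,\sigma)\le\varphi\,(H_k+CD2^{-k})\qquad\text{if } l_k<\sigma\le2l_{k+1},\ a\le b_k/2 .
\end{equation}
Put $s:=2l_{k+1}$. If $a+v>b_k$, then $v>b_k/2=2^ks$, so $v\ge\max(a,l_k)$. By
\eqref{crude2},
\[
H(a+v,l_k)\le CD\sqrt v\le CD\sqrt s\,\e^{-4^k/8}\e^{v^2/(4s^2)}
\le CD2^{-k}\e^{v^2/(4s^2)} .
\]
Thus $H(a+v,l_k)\le H_k+CD2^{-k}\e^{v^2/(4s^2)}$ for all real $v$. A centered Gaussian $Z$
of variance at most $s^2/r$ satisfies $\EE\,\e^{rZ^2/(4s^2)}\le\sqrt2$, so Lemma
\ref{split} gives \eqref{step1}.

Next, let $2l_k\le L\le2l_{k+1}$, $0<\delta\le1/2$ and $b\le\delta L^2$. Then
\begin{equation}\label{step2}
H(b,L)\le(1+\delta)DH_k+CD^2(\delta+2^{-k}).
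\end{equation}
Indeed, let $a:=2^kL\le b_k/2$. If $b\le a$, \eqref{step1} applies directly to $H(b,L)$. If
$b>a$, we apply Lemma \ref{move} and then \eqref{step1}, noting that $l_k<\sigma\le L$ and
$L^2g_L(a)\le4l_{k+1}^2\e^{-4^k/2}\le C2^{-k}$.

The choice $L=l_{k+1}$, $\delta=2^{-k-1}$ in \eqref{step2} yields
\[
\frac{H_{k+1}}{D^{k+2}}\le(1+2^{-k-1})\frac{H_k}{D^{k+1}}+C2^{-k},
\]
whence $H_k\le CD^{k+1}$ for all $k$. Given $L\ge64=2l_0$, choose $k$ with
$2l_k\le L\le2l_{k+1}$. Then \eqref{step2} with $\delta=1/2$ gives $H(b,L)\le CD^{k+2}$,
and $2^{k+1}\le\log_2L^2$.
\end{proof}

In view of \eqref{phiLp}, Theorem \ref{main} is the case $X=L^p(\M)$, $r=\min(p,q)$ of the
next statement.

\begin{theorem}\label{fourier}
Let $X$ have Fourier type $r\in(1,2]$, let $T$ be an operator on $X$ with $C_{SK}(T)\le K$,
and let $D:=\varphi_r(X)K$. For every $N\ge1$,
\[
\|T^N\|\le CD^2N^{1/r-1/2}\big(\log_2(N+1)\big)^{2\log_2D}.
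\]
\end{theorem}

\begin{proof}
By \eqref{LN} we may assume that $N\ge2^{12}$. Let $h(n):=g_{\sqrt N}(n-N/2)$, so that
$h(N-n)=h(n)$ and $\sum_{n=0}^Nh(n)^2\ge\sqrt N/C$. For unit vectors $x\in X$ and
$x^*\in X^*$,
\[
\langle x^*,T^Nx\rangle\sum_{n=0}^Nh(n)^2
=\int_\T e_{-N}\Big\langle\sum_{m\ge0}h(m)e_mT^{*m}x^*,\sum_{n\ge0}h(n)e_nT^nx\Big\rangle .
\]
Apply Proposition \ref{iterate} to $T$ and to $T^*$, with the norm \eqref{nu}. Each of the two
series has $L^{r^*}$-norm at most $CDN^{1/(2r)}(\log_2N)^{\log_2D}$. Since $r^*\ge2$, the
Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Optimality of the rate in Theorem \ref{main}}

This section proves Theorem \ref{sharp}. By taking adjoints we may assume that $1<p\le2$. It
suffices to obtain \eqref{lower} with $C_{SK}(T)\le K$, since Theorem \ref{main} then forces
equality.

We start from a variant of the example of \cite{LN,AC}. Let $R$ be the right shift,
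$Rf(s)=f(s-1)$, and for $0<\varepsilon\le1/20$ let
\[
\psi(\xi):=\e^{i\xi+i\varepsilon\sin\xi}=\sum_{k\in\Z}a_k\e^{ik\xi},\qquad
V:=\sum_{k\in\Z}a_kR^k .
\]
Under $\mathcal Ff:=\sum_sf(s)e_s$, the operator $V$ becomes multiplication by $\psi$. In
particular it is unitary on $\ell^2(\Z)$. We need its strong Kreiss constant on $\ell^p$ to be
exactly $1$. This follows from the next lemma, proved in the appendix.

\begin{lemma}\label{radius}
Let $1<p\le2$. If $\varepsilon$ is small enough, then $\|\e^{zV}\|\le\e^{|z|}$ on $\ell^p(\Z)$
for all $z\in\C$.
\end{lemma}

Put $p_0:=(1+p)/2$, and fix $\varepsilon$ for which Lemma \ref{radius} holds on
$\ell^{p_0}$. By the Riesz--Thorin theorem its conclusion holds on $\ell^p$ too. Define
$\vartheta\in(0,1]$ by $1/p=(1-\vartheta)/p_0+\vartheta/2$. In this section and in the appendix,
$C$ and $c$ denote positive constants depending only on $p$ and $K$.

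The following estimate is a localized form of the lower bound in \cite[Section 4.1]{AC}, whose
method comes from \cite{BTW}.

\begin{lemma}\label{disperse}
For all $N\ge1$, $\|\one_{\{s\ge N/2\}}V^N\delta_0\|_p\ge cN^{\tau_p}$.
\end{lemma}

\begin{proof}
Let $u:=V^N\delta_0$, so that $\mathcal Fu=\psi^N$. By Parseval's identity,
$\sum_s(s-N)^2|u(s)|^2\le\varepsilon^2N^2$, hence
$\|\one_{\{s<N/2\}}u\|_2\le2\varepsilon\le1/10$. Define $y$ by
$\mathcal Fy=\psi^N\one_{[\pi/6,5\pi/6]}$. Then $\sum u\bar y=1/3$ and $\|y\|_2\le1$. On that
interval the phase of $\psi^Ne_{-s}$ has second derivative of modulus at least
$\varepsilon N/2$, so van der Corput's lemma gives $\|y\|_\infty\le CN^{-1/2}$. Thus
$\|y\|_q\le CN^{-\tau_p}$, while $1/3-1/10\le\|\one_{\{s\ge N/2\}}u\|_p\|y\|_q$.
\end{proof}

For $K=1$ we can therefore take $T=V$. Assume from now on that $K>1$. For each large $N$ we
shall build an operator $T_N$ on $\ell^p$ with $C_{SK}(T_N)\le K$ whose $N$th power satisfies
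\eqref{lower}, with $c$ independent of $N$. For the remaining $N$ we put $T_N:=I$. By
\eqref{LN} the $\ell^p$-sum $T:=\bigoplus_NT_N$ is bounded, and it has all the required
properties.

\medskip

The operator $T_N$ is obtained from copies of $V$ by about $\log_2\log_2N$ commuting
similarities. Each of them multiplies our lower bound for the $N$th power by almost $K^2$, but
raises $\e^{-|z|}\|\e^{zT_N}\|$ only to about $K$. For a given $z$, all but one of them are
negligible.

Let $\Lambda\ge4$ be a large number, to be chosen in Section \ref{secSK} in terms of $p$ and
$K$ only. Until then the constants $C,c$ do not depend on $\Lambda$. Set $t_1:=1$ and, for
$j\ge1$,
\begin{gather*}
\lambda_j:=\Lambda^{-j}/t_j,\qquad L_j:=\Lambda^{2j}t_j,\qquad t_{j+1}:=\Lambda^{2j}L_j^2,\\
K_j:=K^{1-2^{-j}},\qquad\gamma_j:=(K_j^p-1)^{1/p}.
\end{gather*}
Thus $t_j=\Lambda^{6(2^j-j-1)}$. Let $N\ge t_3$, and let $J\ge1$ be the largest integer with
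$t_{J+2}\le N$. Then $L_j\le N/4$ for $j\le J$, and
\begin{equation}\label{J}
2^J\ge\frac{\log N}{48\log\Lambda}.
\end{equation}
Let $G$ be the group of $N$th roots of unity and $\Omega:=\Z\times G\times\{0,1\}^J$, with
points $(s,\zeta,\omega)$. On $\ell^p(\Omega)$ define
\[
(Uf)(\cdot,\zeta,\omega):=\rho(\omega)\,\zeta\, Vf(\cdot,\zeta,\omega),\qquad
\rho(\omega):=\prod_{j=1}^J(1-\lambda_j)^{\omega_j}.
\]
Since $|\rho(\omega)\zeta|\le1$, we have $\|\e^{zU}\|\le\e^{|z|}$ on $\ell^{p_0}$, $\ell^p$ and
$\ell^2$. For $1\le j\le J$, consider the following contractions, which all commute with one
another.
\begin{itemize}
\item Multiplication by $w_j(s):=K_j^{-1}+(1-K_j^{-1})\min(1,|s|/L_j)$.
\item Multiplication by $\chi(s)$, where $\chi=0$ for $s\le N/4$, $\chi=1$ for $s\ge N/2$, and
$\chi$ is affine in between.
\item The average
$A_jf(s,\zeta,\omega):=n_j^{-1}\sum_{m=0}^{n_j-1}f(s,\e^{2\pi im/N}\zeta,\omega)$, where
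$n_j:=\lceil N/L_j\rceil$.
\item The operator $S_jf(s,\zeta,\omega):=\omega_jf(s,\zeta,\omega^{(j)})$, where
$\omega^{(j)}$ is $\omega$ with its $j$th coordinate replaced by $0$.
\end{itemize}
We set
\[
M_j:=w_j+\gamma_j\chi A_jS_j,\qquad M:=M_1\cdots M_J,\qquad T_N:=MUM^{-1}.
\]
As $w_j\chi=\chi$ and $S_j^2=0$, we have $M_j^{-1}=w_j^{-1}-\gamma_j\chi A_jS_j$, and so
$\|M_j^{\pm1}\|\le2K$.

The product of the $w_j$ plays the role of the logarithmic weight of
\cite[Proposition 4.9]{CCEL} and creates growth at the beginning of an orbit. The terms
$\gamma_j\chi A_jS_j$ create the same growth a second time, near time $N$.

\subsection{Proof of the lower bound \eqref{lower}}\label{seclow}
Let $\Pi:=\prod_{j\le J}K_j\ge K^{J-1}$, and let $x$ be the indicator function of
$\{0\}\times G\times\{0\}$. Then $M^{-1}x=\Pi x$. Since $\zeta^N=1$, the function
$U^Nx=V^N\delta_0\otimes\one_G\otimes\delta_0$ is fixed by every $A_j$. Hence
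\[
(T_N^Nx)(s,\zeta,\omega)=\Pi\,(V^N\delta_0)(s)\prod_{j\le J}\gamma_j^{\omega_j},\qquad s\ge N/2 .
\]
We have $\sum_\omega\prod_j\gamma_j^{p\omega_j}=\prod_j(1+\gamma_j^p)=\Pi^p$. By Lemma
\ref{disperse} and \eqref{J},
\[
\|T_N^N\|\ge c\,\Pi^2N^{\tau_p}\ge
cK^{-2}N^{\tau_p}\Big(\frac{\log N}{48\log\Lambda}\Big)^{2\log_2K}.
\]

\subsection{Proof that $C_{SK}(T_N)\le K$}\label{secSK}
Fix $z\ne0$ and write $t:=|z|$ and $E:=\e^{-t}\e^{zU}$, which is a contraction. We must show that
$\|MEM^{-1}\|\le K$. The effect of a single similarity is described by the next lemma, proved in
the appendix.

\begin{lemma}\label{level}
For $1\le j\le J$, on $\ell^p(\Omega)$,
\begin{align}
\|M_jEM_j^{-1}-E\|&\le Ct\lambda_j,\label{early}\\
\|M_jEM_j^{-1}-E\|&\le C\big(L_j/\sqrt t+L_j/N\big)^{\vartheta/2},\label{late}\\
\|M_jEM_j^{-1}\|&\le K_j+C\big(\Lambda^{-j/2}+t/N\big).\label{active}
\end{align}
\end{lemma}

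Let $k$ be the largest integer in $\{1,\dots,J+1\}$ with $t_k\le\max(t,1)$. Put $M_{J+1}:=I$
and $\Phi_j(B):=M_jBM_j^{-1}$. If $k<j\le J$, then $t\lambda_j\le\Lambda^{-j}$. If $j<k$, then
\[
L_j/\sqrt t+L_j/N\le2L_{k-1}/\sqrt{t_k}=2\Lambda^{-(k-1)}\le2\Lambda^{-k/2}.
\]
If $k\le J$, then $t/N\le t_{k+1}/t_{k+2}\le\Lambda^{-k}$. In all cases Lemma \ref{level} gives
\[
\|\Phi_k(E)\|\le K_k+C\Lambda^{-k/2},\qquad
\|\Phi_j(E)-E\|\le C\Lambda^{-\vartheta\max(j,k)/4}\quad(j\ne k).
\]
The maps $\Phi_j$ commute and have norm at most $4K^2$, and
\[
MEM^{-1}=\Phi_k(E)+\sum_{j\le J,\ j\ne k}\Big(\Phi_k\prod_{i<j,\ i\ne k}\Phi_i\Big)
\big(\Phi_j(E)-E\big).
\]
Let $\eta:=4K^2\Lambda^{-\vartheta/4}$ and assume that $\eta\le1/2$. Then
\[
\|MEM^{-1}\|\le K_k+C\sum_{j\ge1}(4K^2)^j\Lambda^{-\vartheta\max(j,k)/4}\le K_k+C_0\eta^k,
\]
where $C_0$ depends only on $p$ and $K$. Choose $\Lambda$ so large that, in addition,
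$2C_0\eta\le\log K$. Then $C_0\eta^k\le2^{-k}\log K\le K-K_k$ for every $k\ge1$. Hence
$\|MEM^{-1}\|\le K$, and Theorem \ref{sharp} is proved. \qed

\section{Positive strongly Kreiss bounded operators}

For positive operators, Arnold \cite{A} proved that $\|T^N\|=O((\log N)^\kappa)$ for some
$\kappa$ depending on $p$ and $K$. Our arguments give the exact exponent here too.

\begin{proposition}\label{positive}
There is an absolute constant $C$ such that every positive operator $T$ on $L^p(\M)$,
$1<p<\infty$, with $C_{SK}(T)\le K$ satisfies
\[
\|T^N\|\le CK^2\big(\log_2(N+1)\big)^{2\log_2K},\qquad N\ge1 .
\]
For all $1<p<\infty$ and $K\ge1$ there are $c>0$ and a positive operator $T$ on $\ell^p$ with
$C_{SK}(T)=K$ and $\|T^N\|\ge c(\log_2(N+1))^{2\log_2K}$ for all $N\ge 1$.
\end{proposition}

\begin{proof}
Take $r=p$, $\varphi=1$ and $\nu(\bx):=\|\bx\|_{\ell^p(\Z,L^p)}$. Then \eqref{N1} and \eqref{N2}
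are equalities. Property \eqref{N3} is the lifting lemma of \cite{A}. It follows from \eqref{SK}
and the pointwise inequality, valid for positive $T$,
\[
\Big(\sum_n\Big|\sum_k\pi_t(k)T^kx_{n-k}\Big|^p\Big)^{1/p}
\le\sum_k\pi_t(k)T^k\Big(\sum_n|x_n|^p\Big)^{1/p}.
\]
The same holds for $T^*$ with $r=q$. With $N,h,x,x^*$ as in the proof of Theorem \ref{fourier},
H\"older's inequality and Proposition \ref{iterate} give
\begin{align*}
|\langle x^*,T^Nx\rangle|\sum_{n=0}^Nh(n)^2
&\le\sum_{n=0}^N\|h(n)T^nx\|\,\|h(N-n)T^{*(N-n)}x^*\|\\
&\le CK^2N^{\frac1{2p}+\frac1{2q}}(\log_2N)^{2\log_2K},
\end{align*}
which is the upper bound.

For the example we may assume that $p\le2$ and $K>1$. We repeat Section 4 with $\Omega=\Z$ and
$U=R$, taking for $M_j$ the multiplication by $w_j(s)/w_j(s-N)$. This function has Lipschitz
constant at most $C/L_j$ and differs from $1$ at no more than $4L_j+2$ points, so
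\eqref{early} and \eqref{late} are proved as in the appendix. The function
$v_j:=(1+\gamma_j^p\chi^p)^{1/p}$ satisfies $M_j\le v_j\le K_jM_j$ and has Lipschitz constant
at most $C/N$. By \eqref{comm} below,
$\|M_jEM_j^{-1}\|\le\|v_jEM_j^{-1}\|\le K_j+Ct/N$, which gives \eqref{active}. Section
\ref{secSK} now shows that the positive weighted shift $T_N=MRM^{-1}$ has
$C_{SK}(T_N)\le K$. Since $T_N^N\delta_0=\Pi^2\delta_N$, we conclude as before.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{radius}}
For $b\in\C$ write $b^\sharp:=|b|^{p-2}\bar b$, with $0^\sharp:=0$. By the Lumer--Phillips
theorem \cite{LP}, applied to $\alpha V-I$ for $|\alpha|=1$, it is enough to show that
$|\sum_s(Vx)(s)x(s)^\sharp|\le1$ for every unit vector $x\in\ell^p(\Z)$. Let
\[
y(s):=\e^{is\xi}x(s),\qquad\Gamma(k):=\sum_sy(s-k)y(s)^\sharp,
\]
where $\xi\in\R$ is chosen so that $\Gamma(1)=1-\delta$ with $\delta\in[0,1]$. We claim that
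\begin{equation}\label{Gamma}
|\Gamma(k)-1|\le\frac{9k^4}{p-1}\,\delta,\qquad k\in\Z .
\end{equation}
Granting this, we write
\[
\sum_s(Vx)(s)x(s)^\sharp=\sum_ka_k\e^{ik\xi}\Gamma(k)
=(1-\delta)\psi(\xi)+\sum_{k\ne1}a_k\e^{ik\xi}\big(\Gamma(k)-1+\delta\big).
\]
The modulus is at most $1-\delta+\delta\sum_{k\ne1}|a_k|(1+9k^4/(p-1))$. The last sum tends to
$0$ with $\varepsilon$, because $\psi\to e_1$ in $C^\infty(\T)$. This proves the lemma.

To prove \eqref{Gamma}, let $\Delta(a,b):=|a|^p-|b|^p-p\Re((a-b)b^\sharp)$. Then
$\sum_s\Delta(y(s-1),y(s))=p\delta$. As $p\le2$, Taylor's formula gives
\[
\Delta(a,b)\ge\tfrac12p(p-1)|a-b|^2m^{p-2}\qquad\text{whenever }|a|,|b|\le m .
\]
Fix $k$, put $n:=|k|+1$, and let $I_s$ be the set of the $n$ integers from $s$ to $s-k$. Set
\[
d_s:=\max_{i\in I_s}|y(i)-y(i-1)|,\qquad m_s:=\max_{i\in I_s}\max(|y(i)|,|y(i-1)|).
\]
Indices with $m_s=0$ contribute nothing below and are omitted. Every integer lies in $n$ of the
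sets $I_s$, so $\sum_sd_s^2m_s^{p-2}\le2n\delta/(p-1)$. Moreover,
\[
|y(s)^\sharp-y(s-1)^\sharp|\le4nd_sm_s^{p-2}.
\]
If $nd_s\ge m_s/2$, this holds because the left-hand side is at most $2m_s^{p-1}$. Otherwise
the segment $[y(s-1),y(s)]$ lies in $\{|b|\ge m_s/2\}$, where the differential of
$b\mapsto b^\sharp$ has norm at most $2m_s^{p-2}$. Consequently
\begin{align*}
|\Gamma(k+1)-2\Gamma(k)+\Gamma(k-1)|
&=\Big|\sum_s\big(y(s-k)-y(s-k-1)\big)\big(y(s)^\sharp-y(s-1)^\sharp\big)\Big|\\
&\le\frac{8(|k|+1)^2}{p-1}\,\delta .
\end{align*}
Summing twice, starting from $\Gamma(0)=1$ and $\Gamma(1)=1-\delta$, we get \eqref{Gamma}. \qed

\subsection{Proof of Lemma \ref{level}}
Write $z=t\alpha$ and $[B,U]:=BU-UB$. For a bounded operator $B$,
\[
[B,E]=z\,\e^{-t}\int_0^1\e^{azU}[B,U]\e^{(1-a)zU}da .
\]
This gives the first of the inequalities
\begin{equation}\label{comm}
\|[B,E]\|\le t\|[B,U]\|,\qquad\|[v,U]\|\le C\operatorname{Lip}(v).
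\end{equation}
In the second, $v$ is a bounded function of $s$, and we use $\sum_k|ka_k|<\infty$.

\medskip

\noindent\emph{Proof of \eqref{early}.} The rotations in $A_j$ have angles at most $2\pi/L_j$,
so $\|[A_j,U]\|\le C/L_j$. Also $US_j=(1-\lambda_j)S_jU$. Hence
$\|[M_j,U]\|\le C(1/L_j+1/N+\lambda_j)\le C\lambda_j$. We conclude by \eqref{comm}, since
$M_jEM_j^{-1}-E=[M_j,E]M_j^{-1}$.

\medskip

\noindent\emph{Proof of \eqref{late}.} Let $Q$ be multiplication by $\one_{\{|s|\le L_j\}}$.
We have $[M_j,E]=[M_j-I,E]$ and $M_j-I=(w_j-1)Q+\gamma_j\chi S_jA_j$, with commuting factors. So
it suffices to estimate $QE$, $EQ$, $A_jE$ and $EA_j$. These are contractions on $\ell^{p_0}$.
By interpolation, we only need to bound the squares of their norms on $\ell^2$ by
$C(L_j/\sqrt t+L_j/N)$.

After applying $\mathcal F$ in the variable $s$, the operator $E$ is multiplication by
\[
m(\xi,\zeta,\omega):=\exp\big(t\rho(\omega)\alpha\zeta\psi(\xi)-t\big).
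\]
For $|b|=1$ and $0\le\rho\le1$ we have $1-\rho\Re b\ge|1-b|^2/4$. Hence
$|m|\le\exp(-t|1-\alpha\zeta\psi(\xi)|^2/4)$. As $\psi$ is a diffeomorphism of $\T$ onto the unit
circle,
\[
\int_\T|m(\cdot,\zeta,\omega)|^2\le\frac C{\sqrt t},\qquad
\sum_{\zeta\in G}|m(\xi,\zeta,\omega)|^2\le C\Big(1+\frac N{\sqrt t}\Big).
\]
For fixed $(\zeta,\omega)$, the squared Hilbert--Schmidt norms of $QE$ and $EQ$ on $\ell^2(\Z)$
are thus at most $C(2L_j+1)/\sqrt t$. For fixed $(\xi,\omega)$, those of $A_jE$ and $EA_j$ on
$\ell^2(G)$ equal $n_j^{-1}\sum_\zeta|m|^2\le C(L_j/N+L_j/\sqrt t)$. This proves \eqref{late}.

\medskip

\noindent\emph{Proof of \eqref{active}.} Split $\ell^p(\Omega)=Y\oplus_pY$ according to the
value of $\omega_j$. Then $U=U_0\oplus(1-\lambda_j)U_0$ and $E=E_0\oplus E_1$, where
\[
E_0=F(t),\quad E_1=\beta F((1-\lambda_j)t),\quad
F(a):=\e^{-a}\e^{a\alpha U_0},\quad\beta:=\e^{-\lambda_jt}.
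\]
For complex $a$ we have $\|F(a)\|\le\e^{|a|-\Re a}$. This is uniformly bounded on the circles of
center $a>0$ and radius $\sqrt a/2$, so Cauchy's estimate gives $\|F'(a)\|\le C/\sqrt a$ for
$a>0$. Let $P:=\chi A_j$, acting on $Y$. Using also \eqref{comm}, we get
\begin{equation}\label{errors}
\begin{gathered}
\|E_1-\beta E_0\|\le C\beta\lambda_j\sqrt t\le C\sqrt{\lambda_j}\le C\Lambda^{-j/2},\\
\beta\|[P,E_0]\|\le C\beta t/L_j\le C/(\lambda_jL_j)=C\Lambda^{-j}.
\end{gathered}
\end{equation}
Let $f=(f_0,f_1)$ be a unit vector and $u_i:=f_i/w_j$. Since $w_jP=Pw_j=P$,
\[
M_jEM_j^{-1}f=w_j\cdot\big(E_0u_0,\ E_1u_1+\gamma_j(PE_0-E_1P)u_0\big).
\]
As $w_j\le1$, \eqref{errors} shows that $\|M_jEM_j^{-1}f\|\le\|f'\|+C\Lambda^{-j/2}$, where
\[
f':=\big(E_0u_0,\ \beta E_0u_1+(1-\beta)\gamma_jPE_0u_0\big).
\]
Let $v_j:=(1+\gamma_j^p\chi^p)^{1/p}$. By convexity,
\[
\|f'\|^p\le\|E_0u_0\|^p+\gamma_j^p\|\chi E_0u_0\|^p+\|u_1\|^p=\|v_jE_0u_0\|^p+\|u_1\|^p .
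\]
Both $v_j$ and $1/w_j$ are at most $K_j$, and at every point one of them equals $1$. Hence
$\|v_ju_0\|\le K_j\|f_0\|$ and $\|u_1\|\le K_j\|f_1\|$. Finally
$\operatorname{Lip}(v_j)\le C/N$, so \eqref{comm} gives
$\|v_jE_0u_0\|\le K_j\|f_0\|+Ct/N$. Therefore $\|f'\|\le K_j+Ct/N$, and \eqref{active}
follows. \qed

\end{document}
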